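\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\pind}{i}
\DeclareMathOperator{\pres}{r}

\title[Hopf algebras from characters of wreath products]{Hopf algebras from characters of families of wreath products: a short proof}
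\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Crisp and Hill that the representations of the wreath products attached to a Young set carry two Hopf-algebra structures, one of them positive and self-adjoint. The proof evaluates characters at group elements, treats both comultiplications at once, and uses no Mackey formula. As an application we recover the Hopf algebra of representations of graph automorphism groups, and its symmetric functions.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of a theorem of Crisp and Hill \cite[Theorem 3.2]{CH}, which makes the representations of a family of wreath products $G_N=S_N\ltimes\Fun(Y_N,H)$ into a Hopf algebra in two ways. Our method is to write the structure maps as formulas for character values, from which the Hopf axioms can be read off. One example shows the whole argument.

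Let $Y_N$ be the set of edges of the complete graph on $N$, and let $H=\{\pm1\}$. An element $g\in G_N$ is then a permutation of $N$ together with a sign on each edge. If the permutation preserves $K\subseteq N$, we can forget everything outside $K$ and obtain $g|_K\in G_K$. In the other direction, elements $a\in G_A$ and $b\in G_B$ on disjoint sets can be joined into an element $a*b\in G_{A\sqcup B}$, once signs are chosen for the edges between $A$ and $B$. We may take all of these signs to be $+1$, or we may toss a fair coin for each. On characters, the multiplication and comultiplications of \cite{CH} turn out to be
\[
(\phi\psi)(g)=\sum_{K:\,gK=K}\phi(g|_K)\,\psi(g|_{K^c}),\qquad (\delta\phi)(a,b)=\E\,\phi(a*b),
\]
where $\E$ denotes expectation, and the two rules for choosing signs give the two comultiplications. The identity $\delta(\phi\psi)=\delta\phi\cdot\delta\psi$ now follows from two observations. An invariant subset for $a*b$ is the union of one for $a$ and one for $b$; and the signs inside a subset are independent of the signs inside its complement.

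The Hopf algebra of representations of the symmetric groups was studied by Geissinger \cite{Gei} and Zelevinsky \cite[\S6]{Zel}, and the latter extended it to the groups $S_n\ltimes H^n$ \cite[\S7]{Zel}. The proof of the general theorem in \cite{CH}, which is the only earlier one known to us, follows Zelevinsky. It sets up three families of subgroups indexed by weak partitions, checks the decomposability hypotheses of the general Mackey theorem \cite[Theorem A3.1]{Zel}, applies that theorem once for each comultiplication, and then sorts the double cosets as in \cite[A3.2]{Zel}. We need none of these steps. From representation theory we use only elementary character theory, up to Frobenius's formula for an induced character and Frobenius reciprocity. The argument also gives a little more: there is a comultiplication for every subgroup $J\subseteq H$, those of \cite{CH} being the cases $J=1$ and $J=H$.

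Here is the plan. Section \ref{sec:Young} introduces the groups and the operations $g|_K$ and $a*b$. Section \ref{subsec:Hopf} states and proves the theorem, and the proof is complete at the end of that section. The remaining pages are applications: Section \ref{subsec:Clifford} rewrites the Hopf algebras in terms of automorphism groups, and Section \ref{sec:graphs} recovers the theorem of \cite{CH} on graphs.

The ideas behind our argument have precedents. For symmetric groups the sum over invariant subsets is the familiar count of fixed points in a product of species \cite{Joy}, and the Hopf algebra of class functions is treated in \cite{Gei,UD}. The closest model is due to Aguiar, Bergeron and Thiem \cite[\S\S2--3]{ABT}, who derive the Hopf axioms for class functions on unitriangular groups from the compatibility of direct sums with principal minors. Lemma \ref{lem:join}(2) is a randomised analogue of that compatibility, and the randomisation comes from the usual averaging formula for Harish-Chandra restriction. The constructions and the results being reproved are due to Crisp and Hill.

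\section{Wreath products over Young sets}\label{sec:Young}

\subsection{Young sets}

\begin{definition}[{\cite[Definition 2.1]{CH}}]
Let $N\mapsto Y_N$ be a functor from the category of finite sets and injections to itself. For $K\subseteq N$, identify $Y_K$ with its image in $Y_N$. We call $Y$ a \emph{Young set} if $Y_\emptyset=\emptyset$ and if $Y_K\cap Y_L=Y_{K\cap L}$ whenever $K,L\subseteq N$.
\end{definition}

In particular, $Y_K$ and $Y_L$ are disjoint whenever $K$ and $L$ are. From now on we fix a Young set $Y$, a finite group $H$, a subgroup $J\subseteq H$, and an algebraically closed field $\Bbbk$ of characteristic zero. Representations are finite-dimensional over $\Bbbk$.

\subsection{Cutting and joining}

The symmetric group $S_N$ acts on $Y_N$, hence on the group $\Fun(Y_N,H)$ of functions $Y_N\to H$, and we put
\[
G_N=S_N\ltimes\Fun(Y_N,H).
\]
We write its elements as $g=(w,f)$, meaning the product $wf$, and call the values $f(y)$ the \emph{entries} of $g$. The element $g$ acts on subsets of $N$ through $w$. A bijection $N\to M$ induces an isomorphism $G_N\to G_M$, which we call \emph{transport}; when $M=N$ this is conjugation by the bijection.

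For $K\subseteq N$ let $K^c=N-K$, let $Z_K=Y_N-(Y_K\cup Y_{K^c})$, and let $P_K\subseteq G_N$ be the stabiliser of $K$. For $g=(w,f)\in P_K$ put $g|_K=(w|_K,f|_{Y_K})\in G_K$. Since $Y_K$ and $Y_{K^c}$ are disjoint, the homomorphism
\[
P_K\to G_K\times G_{K^c},\qquad g\mapsto(g|_K,g|_{K^c})
\]
is surjective, with kernel $\Fun(Z_K,H)$. It is split by the subgroup of elements of $P_K$ whose entries on $Z_K$ are all $1$, and we identify $G_K\times G_{K^c}$ with this subgroup.

\begin{definition}
Let $A$ and $B$ be disjoint, $a\in G_A$ and $b\in G_B$. The \emph{join} $a*b$ is the random element of $P_A\subseteq G_{A\sqcup B}$ that restricts to $a$ on $A$ and to $b$ on $B$, and whose remaining entries are independent and uniformly distributed in $J$.
\end{definition}

Different joins in one formula use independent choices, and $\sim$ denotes equality in distribution. All expectations are finite averages, so they make sense for $\Bbbk$-valued functions.

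\begin{lemma}\label{lem:join}
Let $a\in G_A$, $b\in G_B$ and $c\in G_C$, with $A,B,C$ pairwise disjoint.
\begin{enumerate}[\rm(1)]
\item We have $a*b\sim b*a$ and $(a*b)*c\sim a*(b*c)$; and $a*b=a$ if $B=\emptyset$.
\item The subsets invariant under $g=a*b$ are the sets $K\sqcup L$ with $aK=K\subseteq A$ and $bL=L\subseteq B$. For such a set put $K'=A-K$ and $L'=B-L$. Then $g|_{K\sqcup L}$ and $g|_{K'\sqcup L'}$ are independent, and
\[
g|_{K\sqcup L}\sim a|_K*b|_L,\qquad g|_{K'\sqcup L'}\sim a|_{K'}*b|_{L'}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With either bracketing, the triple join restricts to $a,b,c$ on $A,B,C$, and each entry outside $Y_A\cup Y_B\cup Y_C$ is drawn once, independently and uniformly, from $J$. The other two claims are immediate from the definition.

(2) The element $g$ permutes $A$ as $a$ does and $B$ as $b$ does, which gives the invariant subsets. Since $Y_{K\sqcup L}\cap Y_A=Y_K$ and $Y_{K\sqcup L}\cap Y_B=Y_L$, the entries of $g|_{K\sqcup L}$ are those of $a$ on $Y_K$, those of $b$ on $Y_L$, and independent uniform elements of $J$ elsewhere. The same reasoning applies to $K'\sqcup L'$. The two restrictions are independent because $Y_{K\sqcup L}$ and $Y_{K'\sqcup L'}$ are disjoint.
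\end{proof}

\subsection{Induction and restriction}

Let $K\subseteq N$. For a representation $W$ of $G_K\times G_{K^c}$ and a representation $V$ of $G_N$, put
\[
\pind_K W=\ind_{P_K}^{G_N}W,\qquad \pres_K^J V=V^{\Fun(Z_K,J)}.
\]
In the first formula $W$ is inflated to $P_K$. The second defines a representation of $G_K\times G_{K^c}$, because this group normalises $\Fun(Z_K,J)$: it acts by permuting $Z_K$. For $J=1$ we get ordinary restriction, and for $J=H$ the parabolic restriction of \cite{CH}.

We shall use Frobenius's formula for an induced character in the following form. Let a finite group $G$ act on a finite set $X$, with stabilisers $G_x$. Let $\theta(x,g)\in\Bbbk$ be defined whenever $gx=x$, and satisfy $\theta(hx,hgh^{-1})=\theta(x,g)$ for $h\in G$. Then
\begin{equation}\label{eq:Frob}
\sum_{x\in G\backslash X}\bigl(\ind_{G_x}^G\theta(x,\cdot)\bigr)(g)=\sum_{x\in X:\,gx=x}\theta(x,g),
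\end{equation}
where the left-hand sum is over orbit representatives. On a single orbit $G/G_x$ this is the usual formula, written as a sum over the cosets fixed by $g$.

\section{Hopf algebras of characters}\label{sec:Hopf}

\subsection{The Hopf axioms}\label{subsec:Hopf}

Let $R(G)$ be the Grothendieck group of representations of a finite group $G$. We identify it with the group of virtual characters, and we identify $R(G\times G')$ with $R(G)\otimes R(G')$. Let $\R$ be $\bigoplus_N R(G_N)$ modulo transport. Thus $\R=\bigoplus_{n\geq0}R(G_{\{1,\dots,n\}})$, graded by $n$, with the irreducible characters as a basis. The operations $\pind_K$ and $\pres^J_K$ commute with transport, so they give graded maps as follows.
\begin{itemize}
\item The multiplication $m$ sends $\phi\otimes\psi\in R(G_K)\otimes R(G_{K^c})$ to $\phi\psi=\pind_K(\phi\otimes\psi)$.
\item The comultiplication $\delta_J$ sends $\phi\in R(G_N)$ to $\sum_K\pres^J_K\phi$, where $K$ runs over one subset of $N$ of each cardinality.
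\item The unit $e$ and counit $\epsilon$ are the inclusion of, and the projection onto, the degree-zero part $R(G_\emptyset)=\Z$.
\end{itemize}
The comultiplications called $\Delta$ and $\delta$ in \cite{CH} are $\delta_1$ and $\delta_H$. So \cite[Theorem 3.2]{CH} consists of the case $J=1$ of part (1) below, together with part (2).

\begin{theorem}\label{thm:main}
Let $Y$ be a Young set and $H$ a finite group.
\begin{enumerate}[\rm(1)]
\item For every subgroup $J\subseteq H$, the tuple $(\R,m,\delta_J,e,\epsilon)$ is a graded connected Hopf algebra over $\Z$, and it is commutative and cocommutative.
\item For $J=H$ it is a PSH algebra \cite[1.4]{Zel} with respect to the irreducible characters. That is, the four structure maps have nonnegative coefficients in this basis, and when the basis is declared orthonormal, $m$ is adjoint to $\delta_H$ and $e$ to $\epsilon$.
\end{enumerate}
\end{theorem}

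\begin{example}
Let $Y_N$ be the set of two-element subsets of $N$, so that $G_{\{1\}}=1$ and $G_{\{1,2\}}=S_2\times H$. Let $x$ be the basis element of degree one, and let $V$ be a representation of $H$, with $S_2$ acting trivially. Then $\delta_JV=V\otimes1+(\dim V^J)\,x\otimes x+1\otimes V$. Thus $\delta_J$ really depends on $J$.
\end{example}

We regard $\phi\in R(G_N)$ as a function on all of the groups $G_M$, by transport if $\#M=\#N$ and as zero otherwise. The choice of bijection is immaterial because $\phi$ is a class function. Elements of $\R^{\otimes r}$ likewise become functions of $r$ variables, with $(\phi\otimes\psi)(a,b)=\phi(a)\psi(b)$. They are determined by their values, since irreducible characters are linearly independent. By transport, we may always take the arguments to lie on pairwise disjoint sets.

\begin{lemma}\label{lem:formulas}
Let $\phi,\psi\in\R$, $g\in G_N$, $a\in G_A$ and $b\in G_B$, with $A$ and $B$ disjoint. Then
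\begin{align}
(\phi\psi)(g)&=\sum_{K\subseteq N:\,gK=K}\phi(g|_K)\,\psi(g|_{K^c}),\label{eq:prod}\\
(\delta_J\phi)(a,b)&=\E\,\phi(a*b).\label{eq:coprod}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:prod} we may take $\phi$ and $\psi$ homogeneous with degrees summing to $\#N$. Let $G_N$ act on the subsets of $N$, and put $\theta(K,g)=\phi(g|_K)\psi(g|_{K^c})$. This function is invariant under $S_N$ by transport, and under $\Fun(Y_N,H)\subseteq P_K$ because $\phi$ and $\psi$ are class functions. Now apply \eqref{eq:Frob}. On the left only the orbit with $\#K=\deg\phi$ contributes, and it gives $(\phi\psi)(g)$.

For \eqref{eq:coprod} we may take $\phi$ to be the character of a representation $V$ of $G_{A\sqcup B}$. The left-hand side is then the trace of $(a,b)$ on $V^U$, where $U=\Fun(Z_A,J)$. Averaging over $U$ projects $V$ onto $V^U$, so this trace is $\E\,\phi((a,b)u)$ with $u$ uniform in $U$. By definition $(a,b)u\sim a*b$.
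\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Formula \eqref{eq:prod} shows that $m$ is commutative, with unit $e(1)$. It is associative because either bracketing of $\phi\psi\chi$ takes at $g$ the value
\[
\sum\phi(g|_K)\,\psi(g|_L)\,\chi(g|_M),
\]
summed over the ordered decompositions $N=K\sqcup L\sqcup M$ into $g$-invariant subsets.

By \eqref{eq:coprod}, the two iterated comultiplications of $\phi$ take at $(a,b,c)$ the values $\E\,\phi((a*b)*c)$ and $\E\,\phi(a*(b*c))$, while $\epsilon$ is evaluation at the element of $G_\emptyset$. So Lemma \ref{lem:join}(1) says that $\delta_J$ is cocommutative and coassociative, with counit $\epsilon$.

For the compatibility of $m$ and $\delta_J$, put $g=a*b$ and let $K,L,K',L'$ be as in Lemma \ref{lem:join}(2). Then
\begin{align*}
\delta_J(\phi\psi)(a,b)
&=\sum_{K,L}\E\bigl[\phi(g|_{K\sqcup L})\,\psi(g|_{K'\sqcup L'})\bigr]
&&\text{by \eqref{eq:coprod} and \eqref{eq:prod}}\\
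&=\sum_{K,L}(\delta_J\phi)(a|_K,b|_L)\,(\delta_J\psi)(a|_{K'},b|_{L'})
&&\text{by Lemma \ref{lem:join}(2) and \eqref{eq:coprod}}\\
&=(\delta_J\phi\cdot\delta_J\psi)(a,b)
&&\text{by \eqref{eq:prod} in each variable.}
\end{align*}
The identities $\delta_J(1)=1\otimes1$, $\epsilon(1)=1$ and $\epsilon(\phi\psi)=\epsilon(\phi)\epsilon(\psi)$ involve only degree zero, where they are clear. Hence $\R$ is a graded connected bialgebra. Every such bialgebra has an antipode $S$, obtained by solving $m(S\otimes\id)\delta_J=e\epsilon$ degree by degree \cite[\S1.4]{GR}. This proves (1).

For (2), positivity holds because the structure maps send representations to representations, and $e$ is plainly adjoint to $\epsilon$. Finally, Frobenius reciprocity gives
\[
\Hom_{G_N}(\pind_KW,V)\cong\Hom_{P_K}(W,V)=\Hom_{G_K\times G_{K^c}}(W,\pres^H_KV),
\]
the equality holding because $\Fun(Z_K,H)$ acts trivially on $W$. Taking dimensions shows that $m$ is adjoint to $\delta_H$.
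\end{proof}

\subsection{Passage to automorphism groups}\label{subsec:Clifford}

The same formulas give the second description of these Hopf algebras found in \cite[\S3.2]{CH}. Choose a set $\widehat H$ of representatives for the irreducible representations of $H$. A \emph{labelling} of $N$ is a function $F:Y_N\to\widehat H$. We write $\Aut F$ for its stabiliser in $S_N$ and $F|_K$ for its restriction to $Y_K$. If $F_1$ and $F_2$ are labellings of disjoint sets, then $F_1\sqcup F_2$ is the labelling of the union that extends both and is trivial elsewhere.

Let $\M$ be $\bigoplus_FR(\Aut F)$ modulo transport, graded by $\#N$, with unit and counit in degree zero as before. Multiplication is induction from $\Aut F_1\times\Aut F_2$ to $\Aut(F_1\sqcup F_2)$. For $\gamma\in R(\Aut F)$ put
\[
\delta_J\gamma=\sum_K\ind_{(\Aut F)_K}^{\Aut F|_K\times\Aut F|_{K^c}}(\gamma\,\tau_{F,K}).
\]
Here $K$ runs over representatives for the $\Aut F$-orbits of subsets of $N$, and $\tau_{F,K}$ is the character of the stabiliser $(\Aut F)_K$ acting on $\bigotimes_{y\in Z_K}F(y)^J$ by permuting the factors. For $J=1$ and $J=H$ these are the comultiplications $\Delta_{\M}$ and $\delta_{\M}$ of \cite{CH}.

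The group $G_F=\Aut F\ltimes\Fun(Y_N,H)$ acts on $\bigotimes_{y\in Y_N}F(y)$, with $\Aut F$ again permuting the factors. Let $t_F$ be the character of this action, and define
\[
\Phi:\M\to\R,\qquad\Phi\gamma=\ind_{G_F}^{G_N}(\gamma\,t_F)\quad\text{for }\gamma\in R(\Aut F).
\]
We quote the following from Clifford theory \cite[6.2, 6.11, 6.17]{Isa}. Suppose that $Q$ is normal in a finite group $G$, and that each $\pi\in\Irr Q$ extends to a character $t_\pi$ of its stabiliser $G_\pi$. Then the characters $\ind_{G_\pi}^G(\gamma t_\pi)$, for $\pi$ in a set of $G$-orbit representatives and $\gamma\in\Irr(G_\pi/Q)$, list $\Irr G$ without repetition. Taking $Q=\Fun(Y_N,H)$ shows that $\Phi$ is a bijection between the bases of irreducible characters.

\begin{corollary}\label{cor:M}
The isomorphism $\Phi$ preserves the multiplication and each $\delta_J$. Hence Theorem \ref{thm:main} holds with $\M$ in place of $\R$.
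\end{corollary}

\begin{proof}
Regard $\gamma\in R(\Aut F_0)$ as a function $\gamma(F,w)$ of pairs with $wF=F$, by transport if $F\cong F_0$ and as zero otherwise. We claim that
\begin{align}
(\Phi\gamma)(w,f)&=\sum_{F:\,wF=F}\gamma(F,w)\,t_F(w,f),\label{eq:Phi}\\
(\gamma_1\gamma_2)(F,w)&=\sum_{\substack{K:\,wK=K,\\F=F|_K\sqcup F|_{K^c}}}\gamma_1(F|_K,w|_K)\,\gamma_2(F|_{K^c},w|_{K^c}),\label{eq:Mprod}\\
(\delta_J\gamma)\bigl((F_1,w_1),(F_2,w_2)\bigr)&=\sum_{\substack{F:\,wF=F,\\F|_A=F_1,\ F|_B=F_2}}\gamma(F,w)\,\tau_{F,A}(w).\label{eq:Mcoprod}
\end{align}
In the last line $F_1$ and $F_2$ label disjoint sets $A$ and $B$, and $w=w_1\sqcup w_2$.

Each formula is an instance of \eqref{eq:Frob}. For \eqref{eq:Phi}, let $G_N$ act on the labellings of $N$. For \eqref{eq:Mprod}, let $\Aut F$ act on the subsets $K$ with $F=F|_K\sqcup F|_{K^c}$. Those for which the two restrictions have prescribed isomorphism types form at most one orbit, with stabiliser $\Aut F|_K\times\Aut F|_{K^c}$. For \eqref{eq:Mcoprod}, let $\Aut F_1\times\Aut F_2$ act on the labellings $F\cong F_0$ of $A\sqcup B$ that extend $F_1$ and $F_2$. The stabilisers are the groups $(\Aut F)_A$, and the orbits are the isomorphism classes of the pairs $(F,A)$. These correspond to the $\Aut F_0$-orbits of subsets $K$ with $F_0|_K\cong F_1$ and $F_0|_{K^c}\cong F_2$, which index the contributing terms of $\delta_J\gamma$.

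Trace is multiplicative on tensor products, and averaging over $J$ projects $F(y)$ onto $F(y)^J$. Therefore
\[
t_{F_1}(g|_K)\,t_{F_2}(g|_{K^c})=t_{F_1\sqcup F_2}(g),\qquad
\E\,t_F(a*b)=\tau_{F,A}(w)\,t_{F|_A}(a)\,t_{F|_B}(b).
\]
In the first identity $F_1,F_2$ label $K,K^c$ and are fixed by $g$; in the second, $w$ is the permutation underlying $a*b$, and $wF=F$. Substitute \eqref{eq:Phi} into \eqref{eq:prod} and use the first identity: by \eqref{eq:Mprod} the result is $\Phi\gamma_1\cdot\Phi\gamma_2=\Phi(\gamma_1\gamma_2)$. Substitute \eqref{eq:Phi} into \eqref{eq:coprod} and use the second: by \eqref{eq:Mcoprod} the result is $\delta_J\Phi\gamma=(\Phi\otimes\Phi)\delta_J\gamma$.
\end{proof}

\section{Automorphisms and colourings of graphs}\label{sec:graphs}

We return to the example from the introduction, with $J=1$. A labelling is now a simple graph $\Gamma$, whose edges are the pairs carrying the nontrivial representation of $H=\{\pm1\}$. Every $\tau_{\Gamma,K}$ equals $1$, and $t_\Gamma(w,f)$ is the product of $f$ over the edges of $\Gamma$. Thus $\M$ is the algebra $\mathcal A$ of \cite[\S4.2]{CH}.

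The Hopf algebra of graphs $\mathcal G$ \cite{Sch} has the isomorphism classes of graphs as a basis, disjoint union as product, and coproduct $\Gamma\mapsto\sum_K\Gamma|_K\otimes\Gamma|_{K^c}$, summed over all sets $K$ of vertices. For a composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$, let $\Col_{\Gamma,\alpha}$ be the set of proper colourings of $\Gamma$ that use colour $i$ exactly $\alpha_i$ times, and let $M_\alpha$ be the monomial quasisymmetric function. Stanley's chromatic symmetric function \cite{Sta} is $X_\Gamma=\sum_\alpha\#\Col_{\Gamma,\alpha}\,M_\alpha$. Let $\zeta:\mathcal A\to\Z$ send the trivial characters of the edgeless graphs to $1$, and all other basis elements to $0$.

A ring homomorphism $\zeta$ from a graded connected cocommutative Hopf algebra to $\Z$ induces a Hopf morphism to the symmetric functions. Its coefficient of $M_\alpha$ is $\zeta^{\otimes\ell}$ applied to the component of multidegree $\alpha$ of the iterated comultiplication; see \cite[Theorems 4.1 and 4.3]{ABS} and \cite[\S7.1]{GR}.

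\begin{theorem}[{\cite[Theorem 4.4]{CH}}]
\leavevmode
\begin{enumerate}[\rm(1)]
\item $\mathcal A$ is a graded connected Hopf algebra, commutative and cocommutative.
\item Sending $\Gamma$ to the regular character $\reg_\Gamma$ of $\Aut\Gamma$ embeds $\mathcal G$ in $\mathcal A$ as a Hopf subalgebra.
\item $\zeta$ is a ring homomorphism, and the induced Hopf morphism takes a representation $\gamma$ of $\Aut\Gamma$ to
\[
X_{\Gamma,\gamma}=\sum_\alpha\dim\Hom_{\Aut\Gamma}(\Bbbk^{\Col_{\Gamma,\alpha}},\gamma)\,M_\alpha.
\]
\item $X_\Gamma=X_{\Gamma,\reg_\Gamma}=\sum_{\gamma\in\Irr(\Aut\Gamma)}(\dim\gamma)X_{\Gamma,\gamma}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is a case of Corollary \ref{cor:M}. The map in (2) is injective because distinct basis elements go to distinct summands. It preserves both operations, because induction takes regular characters to regular characters, while $\reg_\Gamma$ restricts to $(\Aut\Gamma)_K$ as the regular character times the size of the orbit of $K$.

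For (3), note that $\Phi$ turns $\zeta$ into the multiplicity of the trivial character, which is multiplicative by Frobenius reciprocity. Let $\Gamma$ have vertex set $N$ of size $n$, and let $\kappa$ be any colouring of $N$ with colour classes $K_i$ of sizes $\alpha_i$. The coefficient $c_\alpha$ of $M_\alpha$ in the image of $\gamma$ is then the average of $\Phi\gamma$ over $G_{K_1}\times\dots\times G_{K_\ell}$. Averaging \eqref{eq:Phi} over $f$ removes the graphs having an edge inside a colour class. With $\alpha!=\prod_i\alpha_i!$, this leaves
\[
c_\alpha=\frac1{\alpha!}\sum_{(\Lambda,w)}\gamma(\Lambda,w),
\]
where $\Lambda$ is a graph on $N$ properly coloured by $\kappa$, and $w$ fixes both $\Lambda$ and $\kappa$. Now average over the $n!/\alpha!$ choices of $\kappa$. The $n!/\#\Aut\Gamma$ graphs $\Lambda\cong\Gamma$ contribute equally, so
\[
c_\alpha=\frac1{\#\Aut\Gamma}\sum_{w\in\Aut\Gamma}\gamma(w)\,\#\Col_{\Gamma,\alpha}^w=\dim\Hom_{\Aut\Gamma}(\Bbbk^{\Col_{\Gamma,\alpha}},\gamma),
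\]
where the superscript $w$ denotes fixed points. Part (4) follows from (3), since $\dim\Hom_{\Aut\Gamma}(W,\reg_\Gamma)=\dim W$ and $\reg_\Gamma=\sum_\gamma(\dim\gamma)\gamma$.
\end{proof}

\begin{thebibliography}{ABT13}

\bibitem[ABS06]{ABS} M. Aguiar, N. Bergeron and F. Sottile, \emph{Combinatorial Hopf algebras and generalized Dehn--Sommerville relations}, Compos. Math. 142 (2006), 1--30.

\bibitem[ABT13]{ABT} M. Aguiar, N. Bergeron and N. Thiem, \emph{Hopf monoids from class functions on unitriangular matrices}, Algebra Number Theory 7 (2013), 1743--1779; arXiv:1203.1572.

\bibitem[CH22]{CH} T. Crisp and C. K. Hill, \emph{Combinatorial Hopf algebras from representations of families of wreath products}, Algebr. Comb. 5 (2022), 93--120. Numbering follows arXiv:2004.04599, version dated 23 February 2021.

\bibitem[Gei77]{Gei} L. Geissinger, \emph{Hopf algebras of symmetric functions and class functions}, in Combinatoire et repr\'esentation du groupe sym\'etrique, Lecture Notes in Math. 579, Springer, 1977, 168--181.

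\bibitem[GR14]{GR} D. Grinberg and V. Reiner, \emph{Hopf algebras in combinatorics}, arXiv:1409.8356.

\bibitem[Isa76]{Isa} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem[Joy81]{Joy} A. Joyal, \emph{Une th\'eorie combinatoire des s\'eries formelles}, Adv. Math. 42 (1981), 1--82.

\bibitem[Sch94]{Sch} W. R. Schmitt, \emph{Incidence Hopf algebras}, J. Pure Appl. Algebra 96 (1994), 299--330.

\bibitem[Sta95]{Sta} R. P. Stanley, \emph{A symmetric function generalization of the chromatic polynomial of a graph}, Adv. Math. 111 (1995), 166--194.

\bibitem[UD82]{UD} H. Uehara and R. A. DiVall, \emph{Hopf algebra of class functions and inner plethysms}, Hiroshima Math. J. 12 (1982), 225--244.

\bibitem[Zel81]{Zel} A. V. Zelevinsky, \emph{Representations of finite classical groups: a Hopf algebra approach}, Lecture Notes in Math. 869, Springer, 1981.

\end{thebibliography}

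\end{document}
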